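\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Strong components of the directed configuration model\\ below and inside the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on a barely subcritical degree sequence for the directed configuration model to have no complex strong components and to have cycle lengths obeying the law of \L{}uczak and Seierstad. No regularity of the degrees is assumed. This strengthens a theorem of Coulson and proves his conjecture on the joint distribution of the largest components. We also find the scaling limit of the components throughout the critical window for deterministic degree sequences. The limit depends on one parameter and has explicit correlation functions.
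\end{abstract}

\section{Introduction}
\subsection{The model and the results}
Let $\bd=(d_v^-,d_v^+)_{v\in[n]}$ be a degree sequence with $\sum_v d_v^-=\sum_v d_v^+=m$. Give each vertex $v$ a set of $d_v^-$ in-stubs and a set of $d_v^+$ out-stubs. A uniformly random bijection from the out-stubs to the in-stubs defines a multi-digraph $G(\bd)$, the \emph{directed configuration model}. The degree sequence depends on $n$, and limits are taken as $n\to\infty$.

By a \emph{component} we mean a strongly connected component with at least one edge. Its \emph{excess} is its number of edges minus its number of vertices. Components of excess $0$ are cycles, and all others are \emph{complex}. We write $|\cC_k|$ for the number of vertices in the $k$th largest component, or $0$ if there are fewer than $k$ components.

\begin{definition}
The \emph{weight} of a vertex is $w_v=d_v^-d_v^+$. For $B\subseteq[n]$ put $w(B)=\sum_{v\in B}w_v$, and define $d^\pm(B)$ likewise. Let
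\[
W:=w([n]),\qquad Q:=\frac Wm-1,\qquad R_B^\pm:=\frac1m\sum_{v\notin B}w_v(d_v^\pm-1),\qquad R^\pm:=R^\pm_\emptyset .
\]
\end{definition}

Coulson~\cite[Theorem 1.3]{C} studied the barely subcritical regime, where $Q\to0$ from below. He assumed that $m|Q|^3/(R^-R^+)\to\infty$, that $R^-$ and $R^+$ are bounded away from $0$, that the degree distribution and its mean converge, that all degrees are at most $n^{1/6}\log^{-1/4}n$, and three further non-degeneracy conditions. He proved that with high probability (whp) there is no complex component, and that for all $k\ge1$ and $\alpha>0$,
\begin{equation}\label{eq:law}
\bP\Big(|\cC_k|\ge\frac{\alpha}{|Q|}\Big)\to\bP\big(\mathrm{Po}(\xi_\alpha)\ge k\big),\qquad\text{where }\ \xi_\alpha=\int_\alpha^\infty\frac{e^{-x}}x\,dx .
\end{equation}
Our first result identifies all the degree sequences in this regime for which these conclusions hold.

\begin{theorem}\label{thm:sub}
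For arbitrary degree sequences with $Q<0$ and $Q\to0$, the following are equivalent.
\begin{enumerate}[(a)]
\item There are sets $B=B_n\subseteq[n]$ such that
\[
w(B)=o(m|Q|)\qquad\text{and}\qquad (R_B^-+|Q|)(R_B^++|Q|)=o(m|Q|^3).
\]
\item Whp $G(\bd)$ has no complex component, and $(|Q||\cC_k|)_{k\ge1}$ converges in distribution in $\ell^1$ to the decreasing sequence of points of a Poisson process on $(0,\infty)$ with intensity $x^{-1}e^{-x}\,dx$.
\item Whp $G(\bd)$ has no complex component, and \eqref{eq:law} holds for $\alpha=1$ and every $k$.
\end{enumerate}
\end{theorem}

Taking $B=\emptyset$ shows that Coulson's first two assumptions suffice by themselves. The map $x\mapsto\xi_x$ turns the process in (b) into a Poisson process of rate $1$, so we also obtain \cite[Conjecture 5.1]{C}.

The set $B$ cannot be left out of (a). Take bounded degrees with $m=\Theta(n)$, $R^\pm=\Theta(1)$ and $Q\sim-n^{-1/4}$. Add one vertex of degree $(1,\lceil n^{0.7}\rceil)$, and enough vertices of degree $(1,0)$ to balance the stubs. Then (a) holds with $B$ consisting of the large vertex, although $m|Q|^3/(R^-R^+)\to0$.

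Our second result describes what replaces \eqref{eq:law} in the critical window.

\begin{condition}\label{cond}
There are constants $\lambda\in\mathbb R$ and $\zeta>0$ and sets $B=B_n\subseteq[n]$ such that, with $L:=(m/(R_B^-R_B^+))^{1/3}$,
\begin{enumerate}[i)]
\item $R_B^-,R_B^+\ge\zeta$, $L\to\infty$ and $LQ\to\lambda$,
\item $w(B)=o(m/L)$,
\item $\max_{v\notin B}d_v^-=o(LR_B^-)$ and $\max_{v\notin B}d_v^+=o(LR_B^+)$.
\end{enumerate}
\end{condition}

For example, suppose that $m=\Theta(n)$, $R^\pm\ge\zeta$, $Q\to0$ and $mQ^3/(R^-R^+)\to\lambda^3$. Under the maximum degree bound of~\cite{C}, the condition holds with $B=\emptyset$. It also holds if $w_v(d_v^-+d_v^+)$ is uniformly integrable for a uniformly random vertex $v$. In that case let $B$ consist of the vertices with $w_v=0$ or $d_v^-+d_v^+>\delta_nn^{1/3}$, where $\delta_n\to0$ slowly.

To describe the limit, fix $r$ labelled vertices of degree $(1,2)$ and $r$ of degree $(2,1)$, with labelled stubs. Let $\cK_r$ be the set of matchings of these stubs which give a strongly connected digraph. The \emph{kernel} of a strongly connected digraph of excess $r\ge1$ is obtained by suppressing its vertices of degree $(1,1)$. We call the digraph \emph{cubic} if all kernel vertices have total degree $3$. In this case there are $c_r:=4^r(r!)^2$ ways to label the vertices and stubs of the kernel, and each gives an element of $\cK_r$.

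The \emph{shape} of a cubic component is the point of $\cK_r\times[0,\infty)^{3r}$ given by its kernel, labelled uniformly at random, and the lengths of the $3r$ corresponding paths divided by $L$. The shape of a cycle is its length divided by $L$. Write $|z|$ for the total length of a shape $z$, and let $\cS$ be the space of all shapes with $|z|>0$. Let $\mu$ be the measure on $\cS$ which is $dx/x$ on the cycle shapes, and $1/c_r$ times Lebesgue measure on $\{\kappa\}\times[0,\infty)^{3r}$ for each $\kappa\in\cK_r$.

Finally, let $\beta$ be a standard Brownian motion and $\tau(y):=\inf\{t\ge0:y+\beta(t)+\lambda t-t^2/2=0\}$. Writing $x(I)=\sum_{i\in I}x_i$, define
\begin{equation}\label{eq:Psi}
\Psi_\lambda(x_1,\dots,x_k):=\sum_{(I_1,\dots,I_j)}(-1)^{k-j}\,\bE\exp\Big(-\sum_{b=1}^j x(I_b)\,\tau\big(x(I_1\cup\dots\cup I_b)\big)\Big),
\end{equation}
where the sum is over all ordered partitions of $[k]$ into non-empty sets. In particular $\Psi_\lambda(x)=\bE e^{-x\tau(x)}$.

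\begin{theorem}\label{thm:crit}
Assume Condition~\ref{cond}. There is a point process $\Xi_\lambda$ on $\cS$, unique in law, whose $k$th factorial moment measure has density
\begin{equation}\label{eq:corr}
e^{\lambda(|z_1|+\dots+|z_k|)}\,\Psi_\lambda(|z_1|,\dots,|z_k|)
\end{equation}
with respect to $\mu^{\otimes k}$ for every $k$. Moreover, the following hold.
\begin{enumerate}[(a)]
\item Whp all complex components of $G(\bd)$ are cubic. For each $\delta>0$, the component shapes with $|z|\ge\delta$ converge in distribution, as a finite point measure, to the points of $\Xi_\lambda$ with $|z|\ge\delta$.
\item The sequence $(|\cC_k|/L)_{k\ge1}$ converges in distribution in $\ell^1$ to the decreasing sequence of total lengths of the points of $\Xi_\lambda$, padded with zeros if necessary.
\item The probability that $G(\bd)$ has a complex component tends to a positive limit depending only on $\lambda$.
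\end{enumerate}
\end{theorem}

\subsection{Previous work}
For the binomial random digraph $D(n,p)$, \L{}uczak and Seierstad~\cite{LS} located the critical window and proved the analogue of \eqref{eq:law}. Inside the window, Coulson~\cite{Cwin} gave tail bounds for the largest component and Goldschmidt and Stephenson~\cite{GS} constructed a scaling limit. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner~\cite{DPRRW} expressed the limiting probability of having no complex component as an Airy integral.

For prescribed degrees, the threshold $Q=0$ is due to Cooper and Frieze~\cite{CF}. See Cai and Perarnau~\cite{CP} for weaker hypotheses away from criticality. The closest result to Theorem~\ref{thm:sub} is that of~\cite{C}. The closest to Theorem~\ref{thm:crit} is the scaling limit of Donderwinkel and Xie~\cite{DX}. They take i.i.d.\ degrees from a fixed, exactly critical law with finite third moments and finite mixed moments of orders $(1,3)$ and $(3,1)$, and prove convergence in the product topology. Theorem~\ref{thm:crit} allows deterministic degrees, every $\lambda$ and unbounded $R^\pm$, and it gives $\ell^1$ convergence of the sizes and a formula for the limit. On the other hand, \cite{DX} also handles the conditioning on being simple, whereas we work with the multi-digraph, as~\cite{C} does.

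Several of our tools have earlier sources. Section~\ref{sec:bounds} is a directed form of Janson's path counting~\cite[Lemma 5.1]{J}. Exploring from a strongly connected subgraph to test whether it is a component was used for upper bounds in~\cite{Cwin}. Inclusion--exclusion for acyclic digraphs goes back to Robinson~\cite{R}. Brownian motion with parabolic drift arises as in Aldous~\cite{A} and Martin-L\"of~\cite{ML}, and we attach random times to stubs as in Janson and Luczak~\cite{JL}. Our tightness proof explores until the remainder is subcritical, as in~\cite{DHLS}, and uses optional stopping in the spirit of Nachmias and Peres~\cite{NP}.

\subsection{Organization}
Section~\ref{sec:bounds} gives subgraph bounds valid for every subcritical degree sequence. Section~\ref{sec:count} counts strongly connected subgraphs in the critical window. Theorem~\ref{thm:sub} is proved in Section~\ref{sec:sub}, which relies only on Section~\ref{sec:bounds}, and Theorem~\ref{thm:crit} is proved in Section~\ref{sec:crit}. Section~\ref{sec:end} lists some remaining questions.

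\section{Subgraph Bounds}\label{sec:bounds}
We specify subgraphs by the pairs of stubs they use, as with the principal subgraphs of~\cite{C}. A given subgraph with $h$ edges is therefore present with probability $1/(m)_h$, where $(m)_h$ is the falling factorial.

Let $H_1,\dots,H_k$ be vertex-disjoint strongly connected subgraphs, and let $S$ be the union of their vertex sets. A stub at $S$ is \emph{spare} if no $H_i$ uses it. A \emph{link} from $H_i$ to $H_j$ is a path from a spare out-stub of $H_i$ to a spare in-stub of $H_j$ with no internal vertex in $S$. Its two ends may be at the same vertex. The \emph{link digraph} on $[k]$ has an arc $ij$, possibly a loop, when there is such a link. If the $H_i$ are present, then they are all components exactly when no closed walk uses a spare stub, that is, when the link digraph is acyclic.

When $Q<0$ we write
\[
\eps=|Q|,\qquad\nu=1-\eps=\frac Wm,\qquad D=m-W=m\eps,\qquad M_{i,j}=\sum_v(d_v^-)_i(d_v^+)_j,\qquad\gamma=\frac{M_{1,2}M_{2,1}}{D^3}.
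\]
Thus $\gamma=R^-R^+/(m\eps^3)$. A \emph{passage} is a pair consisting of an in-stub and an out-stub of the same vertex, so there are $W$ passages. Let $\pi_h$ be the probability that $h$ passages drawn without replacement lie at distinct vertices. Comparing factors one at a time gives
\begin{equation}\label{eq:falling}
\frac{(W-a)_g}{(m-b)_g}\le\nu^g\qquad\text{for }0\le b\le a\le W.
\end{equation}
Here and below, a term whose numerator is a vanishing falling factorial is read as $0$.

\begin{lemma}\label{lem:cycles}
Let $Q<0$ and $h=h_1+\dots+h_k$. The expected number of ordered $k$-tuples of vertex-disjoint cycles of lengths $h_1,\dots,h_k$ is
\[
\frac{1}{h_1\cdots h_k}\,\frac{(W)_h}{(m)_h}\,\pi_h\le\frac{\nu^h}{h_1\cdots h_k}.
\]
Each vertex $v$ lies on a cycle with probability at most $w_v/D$.
\end{lemma}
\begin{proof}
Once a root is chosen on each cycle, such a tuple is the same thing as a sequence of $h$ passages at distinct vertices. This gives the formula, and \eqref{eq:falling} gives the bound. Similarly, the expected number of cycles through $v$ is at most $\sum_{h\ge1}w_v(W-1)_{h-1}/(m)_h\le(w_v/m)\sum_{h\ge1}\nu^{h-1}=w_v/D$.
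\end{proof}

\begin{lemma}\label{lem:links}
Let $-1<Q<0$. The expected number of tuples as in Lemma~\ref{lem:cycles} which have a link is at most
\begin{equation}\label{eq:links}
\frac{3\gamma\eps^2h(h-1)\nu^{h-2}+2\gamma^{2/3}\eps h\nu^{h-1}}{h_1\cdots h_k}.
\end{equation}
The probability that $G(\bd)$ has a complex component is at most $3\gamma+2\gamma^{2/3}$.
\end{lemma}
\begin{proof}
Let $a_v=(d_v^-)_2d_v^+$, $b_v=d_v^-(d_v^+)_2$ and $f_v=(d_v^-)_2(d_v^+)_2$. Since $f_v\le w_v^2$, we have $a_vb_v=f_vw_v\ge f_v^{3/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:M22}
M_{2,2}\le\sum_v(a_vb_v)^{2/3}\le\Big(\sum_v\sqrt{a_vb_v}\Big)^{4/3}\le(M_{1,2}M_{2,1})^{2/3}=\gamma^{2/3}D^2.
\end{equation}
The set of end vertices of a link has weight at least $4$, so we may assume $m>W\ge4$. Then $(m)_3\ge m^3/3$ and $(m)_2\ge m^2/2$.

Root the cycles and consider links with $j\ge0$ internal vertices. If the two ends are distinct, there are $h(h-1)$ choices for their positions on the cycles. By \eqref{eq:falling}, the expected number of rooted tuples with such a link is at most
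\[
h(h-1)M_{1,2}M_{2,1}\frac{(W-4)_{h+j-2}}{(m)_{h+j+1}}\le3h(h-1)\gamma\eps^3\nu^{h+j-2}.
\]
If the ends coincide, then by \eqref{eq:M22} the corresponding bound is
\[
hM_{2,2}\frac{(W-4)_{h+j-1}}{(m)_{h+j+1}}\le2h\gamma^{2/3}\eps^2\nu^{h+j-1}.
\]
Summing over $j$ and dividing by the number of rootings gives \eqref{eq:links}. Every complex component contains a cycle with a link. So the last claim follows by taking $k=1$ and summing over $h$.
\end{proof}

We shall also use the following standard form of the method of moments.

\begin{lemma}\label{lem:moments}
Let $\Xi_n$ be point processes on a compact metric space. Suppose that for each $k$ their $k$th factorial moment measures converge weakly to a measure $\alpha_k$ of mass at most $C^k$, where $C$ is a constant. Then $\Xi_n$ converges in distribution to a point process with factorial moment measures $\alpha_k$, and these measures determine its law.
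\end{lemma}
\begin{proof}
All moments of the total number of points are bounded. Hence the sequence is tight, and by uniform integrability every subsequential limit $\Xi$ has factorial moment measures $\alpha_k$. For continuous $f$ with values in $[0,1]$ we have $\bE\prod_{z\in\Xi}(1-f(z))=\sum_{k\ge0}\frac{(-1)^k}{k!}\int f^{\otimes k}d\alpha_k$, the series being absolutely convergent. This determines the law of $\Xi$.
\end{proof}

\section{Counting in the Critical Window}\label{sec:count}
Here and in Section~\ref{sec:crit} we assume Condition~\ref{cond}. We may suppose that $B$ contains all vertices of weight $0$. Put $L^\pm=LR_B^\pm\ge\zeta L$ and $\Delta^\pm=\max_{v\notin B}d_v^\pm=o(L^\pm)$, and let $M^B_{i,j}=\sum_{v\notin B}(d_v^-)_i(d_v^+)_j$. Then
\begin{equation}\label{eq:scales}
L^-L^+=\frac mL,\quad M^B_{1,1}=m\Big(1+\frac{\lambda+o(1)}L\Big),\quad M^B_{2,1}=(L^-)^2L^+,\quad M^B_{1,2}=L^-(L^+)^2 .
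\end{equation}
Bounding the additional factors by $\Delta^\pm$ gives
\begin{equation}\label{eq:higher}
M^B_{i,j}=o\big((L^-)^i(L^+)^j\big)\qquad\text{for }i,j\ge1\text{ with }i+j\ge4.
\end{equation}
Since $M^B_{1,1}=O(M^B_{2,1})$, we also have
\begin{equation}\label{eq:weights}
\max_{v\notin B}w_v=o(m/L),\qquad\sum_{v\notin B}w_v^2\le\Delta^+(M^B_{2,1}+M^B_{1,1})=o(m^2/L^2).
\end{equation}
Finally $L^3=O(m)$, so $(m)_h\sim m^h$ uniformly for $h=O(L)$.

A \emph{pattern} is either a rooted cycle of a given length, or an element of some $\cK_r$ with each edge replaced by a path of a given positive length. A \emph{copy} of a pattern is a subgraph, together with a root or a labelling of its kernel, which realises it.

\begin{lemma}\label{lem:count}
Fix $k$, and for each $n$ take $k$ patterns. Suppose that the $i$th has fixed excess $r_i\ge0$ and $h_i$ edges, where $h_i/L\to x_i\in(0,\infty)$. Let $\cF$ be the set of all possible tuples $(H_1,\dots,H_k)$ of vertex-disjoint copies avoiding $B$. The expected number of members of $\cF$ present in $G(\bd)$ is
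\[
(1+o(1))\prod_{i=1}^ke^{\lambda x_i}L^{-3r_i}.
\]
For all but a proportion $o(1)$ of the members of $\cF$, the vertex set has weight $o(m/L)$ and each $H_i$ has $(x_i+o(1))L^-$ spare in-stubs and $(x_i+o(1))L^+$ spare out-stubs.
\end{lemma}
\begin{proof}
For each position of degree $(a,b)$ in the patterns, choose a vertex outside $B$ together with ordered lists of $a$ of its in-stubs and $b$ of its out-stubs. Make these choices independently, and uniformly among the $M^B_{a,b}$ possibilities. The members of $\cF$ correspond to the outcomes in which all chosen vertices are distinct.

By \eqref{eq:weights}, two given positions of degree $(1,1)$ receive the same vertex with probability $o(L^{-2})$, and such a position receives any given vertex with probability $o(L^{-1})$. By \eqref{eq:scales} and $\Delta^\pm=o(L^\pm)$, each of the boundedly many kernel positions receives any given vertex with probability $o(1)$. There are $O(L)$ positions, so whp the vertices are distinct. With $h=\sum h_i$ and $r=\sum r_i$, it follows that
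\[
\frac{|\cF|}{(m)_h}\sim\frac{(M^B_{1,1})^{h-3r}(M^B_{1,2}M^B_{2,1})^r}{m^h}\sim e^{\lambda(x_1+\dots+x_k)}L^{-3r}.
\]

It suffices to prove the remaining claims whp for the independent choices. The expected total weight is $o(m/L)$ by \eqref{eq:weights}. A position of degree $(1,1)$ contributes at most $\Delta^+$ spare out-stubs, with mean $(1+o(1))R_B^+$. The total from such positions in $H_i$ thus has mean $(x_i+o(1))L^+$ and variance $O(\Delta^+L^+)=o((L^+)^2)$. The kernel positions contribute $O(\Delta^+)$. The in-stubs are symmetric, and the inequalities of Markov and Chebyshev finish the proof.
\end{proof}

\begin{lemma}\label{lem:excess}
Fix $r\ge1$ and $K>0$. The expected number of strongly connected subgraphs of $G(\bd)$ which avoid $B$, have excess $r$ and have at most $KL$ vertices is at most $e^{|\lambda|K}K^{3r}/c_r+o(1)$. Those which are not cubic contribute $o(1)$.
\end{lemma}
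\begin{proof}
There are finitely many kernels of excess $r$. Fix one, with $p$ edges and vertex degrees $(a_u,b_u)$, and fix the $p$ path lengths, with sum $h\le KL+r$. The expected number of corresponding subgraphs is at most
\begin{equation}\label{eq:upper}
\frac{(M^B_{1,1})^{h-p}}{(m)_h}\prod_uM^B_{a_u,b_u}\le(1+o(1))\,e^{|\lambda|K}L^{-p}\prod_u\frac{M^B_{a_u,b_u}}{(L^-)^{a_u}(L^+)^{b_u}},
\end{equation}
because $\sum a_u=\sum b_u=p$. There are $(1+o(1))(KL)^p/p!$ choices of lengths. For a non-cubic kernel the last product is $o(1)$ by \eqref{eq:higher}. For a cubic kernel it equals $1$ and $p=3r$. The bound follows since $|\cK_r|\le(3r)!$ and each cubic subgraph has $c_r$ labellings.
\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}
Clearly (b) implies (c). We first deduce (b) from (a). For the implication from (c) to (a), a switching shows that long cycles have few spare stubs, and we then convert this into information about the degrees.

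\subsection{Sufficiency}
\begin{lemma}\label{lem:suff}
Statement (a) implies statement (b).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cycles}, whp no cycle meets $B$. So whp the components are unchanged if each vertex of $B$ is split into two, one carrying its in-stubs and the other its out-stubs. This operation preserves $m$, multiplies $Q$ by $1+o(1)$ and replaces $R^\pm$ by $R^\pm_B$. We may therefore assume $B=\emptyset$. Now (a) reads $(M_{2,1}+D)(M_{1,2}+D)=o(D^3)$, that is,
\[
\gamma\to0,\qquad D\to\infty,\qquad M_{1,2}+M_{2,1}=o(D^2).
\]
By Lemma~\ref{lem:links}, whp there is no complex component.

Expanding $w_v-1$ in terms of $d_v^--1$ and $d_v^+-1$ gives
\begin{equation}\label{eq:w2}
\sum_v(w_v)_2=M_{2,2}+M_{1,2}+M_{2,1},
\end{equation}
which is $o(D^2)$ by \eqref{eq:M22}. Also $1/\eps=m/D=o(m)$. Hence, uniformly for $h=O(1/\eps)$,
\[
1-\pi_h\le\binom h2\frac{\sum_v(w_v)_2}{(W)_2}=o(1),\qquad\frac{(W)_h}{(m)_h}=\prod_{i=0}^{h-1}\Big(1-\frac D{m-i}\Big)=e^{-\eps h}+o(1).
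\]
Fix $0<\delta<K$. By Lemmas~\ref{lem:cycles} and~\ref{lem:links}, uniformly for $\eps h_1,\dots,\eps h_k\in[\delta,K]$, the expected number of $k$-tuples of distinct cycle components with these lengths is $(1+o(1))\prod_ie^{-\eps h_i}/h_i$. Lemma~\ref{lem:moments} shows that the rescaled lengths in $[\delta,K]$ converge to the required Poisson process on that interval.

By Lemma~\ref{lem:cycles}, the rescaled cycle lengths outside $[\delta,K]$ have expected sum at most $\delta+e^{-K}$, and the same bound holds for the Poisson process. Letting $\delta\to0$ and $K\to\infty$ gives convergence in $\ell^1$.
\end{proof}

\subsection{Spare stubs of long cycles}
For a set $S$ of vertices of positive weight, let $A^\pm(S)=\sum_{v\in S}(d_v^\pm-1)$. A cycle $C$ then has $A^-(C)$ spare in-stubs and $A^+(C)$ spare out-stubs. Call a component \emph{long} if it has at least $1/\eps$ vertices.

\begin{lemma}\label{lem:switch}
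If whp there is no complex component, then $\bE\sum_CA^-(C)A^+(C)=o(D)$, where the sum is over the long components which are cycles.
\end{lemma}
\begin{proof}
Let $N$ count the long components of excess $1$. A strongly connected digraph of excess $1$ has exactly two cycles, and they cover it. So each of these components contains a cycle of length at least $1/(2\eps)$. Since $\sum_{h\ge1/(2\eps)}\nu^h/h\le2$, Lemma~\ref{lem:cycles} gives $\bE N^2\le4+2$. Therefore $\bE N\le\sqrt{6\,\bP(N>0)}=o(1)$.

Take a possible cycle $C$ of length $h\ge1/\eps$, a spare out-stub $a^+$ and a spare in-stub $a^-$. Choose a non-empty segment of consecutive vertices of $C$ which avoids the vertices of $a^+$ and $a^-$. For large $n$ there are at least $h(h-2)/8\ge h^2/10$ choices. Cut the segment out, close up the cycle, and reattach the segment as the interior of a path from $a^+$ to $a^-$. The result is a strongly connected subgraph $H$ of excess $1$ on the same vertex set. It uses the stubs of $C$ together with $a^+$ and $a^-$. Each $H$ arises at most $2h$ times, since to reverse the operation we choose one of its two cycles and an edge of that cycle.

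We claim that
\begin{equation}\label{eq:mono}
\bP(H\text{ is a component})\ge\frac1m\,\bP(C\text{ is a component}).
\end{equation}
Take a uniform matching of the stubs not used by $C$. Delete $a^+$ and $a^-$ and, unless they were matched together, match their two former partners. This gives a uniform matching of the stubs not used by $H$. Suppose that $H$ has a link in the new matching. If the link avoids the new edge, it is a link of $C$ in the old matching. Otherwise, following it from its start in the old matching leads to $a^-$, which again gives a link of $C$. Thus, conditional on being present, $H$ is at least as likely as $C$ to be a component. As $(m)_{h+1}\le m\,(m)_h$, we obtain \eqref{eq:mono}.

Summing \eqref{eq:mono} over all choices and using $h/m\ge1/D$, we find
\[
\bE N\ge\frac1{20D}\sum_{C:\,|C|\ge1/\eps}A^-(C)A^+(C)\,\bP(C\text{ is a component}).\qedhere
\]
\end{proof}

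\subsection{Necessity}
\begin{lemma}\label{lem:nec}
Statement (c) implies statement (a).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:switch} there is $\delta=\delta_n\to0$ such that whp every long component is a cycle whose vertex set $S$ satisfies $A^-(S)A^+(S)\le\delta D$. Call sets satisfying this inequality \emph{thin}. Subsets of thin sets are thin. By (c), the number of long components converges to $\mathrm{Po}(\xi_1)$. By Fatou's lemma, the expected number of thin cycles of length at least $h_0:=\lceil1/\eps\rceil$ is at least $\xi_1-o(1)$.

Let $\pi_h'$ be the probability that $h$ passages drawn without replacement lie at distinct vertices which form a thin set. As in Lemma~\ref{lem:cycles}, the expectation just considered equals $\sum_{h=h_0}^Wt_h\nu^h/h$, where
\[
t_h=\pi_h'\,\frac{(W)_h}{\nu^h(m)_h}=\pi_h'\prod_{i=0}^{h-1}\Big(1-\frac{iD}{(m-i)W}\Big).
\]
The numbers $t_h\in[0,1]$ are non-increasing, and $\sum_{h\ge h_0}\nu^h/h\to\xi_1$. Hence $h_0\le W$ for large $n$, and $t_{h_0}\to1$. For $h=h_0$ the product is at most $\exp(-\binom{h_0}2D/m^2)=\exp(-(1+o(1))/(2D))$. We conclude that
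\[
D\to\infty\qquad\text{and}\qquad\pi'_{h_0}\to1 .
\]

Now keep each passage independently with probability $q=1/(2D)$, and let $S$ be the set of vertices with a kept passage. The number kept is binomial with mean at most $h_0/2$, so whp it is at most $h_0$. It follows that whp no vertex has two kept passages and $S$ is thin.

The vertices behave independently, and $\bP(\mathrm{Bin}(w,q)\ge2)\ge c\min\{1,q^2(w)_2\}$ for an absolute constant $c>0$. So the first property gives $\sum_v(w_v)_2=o(D^2)$. By \eqref{eq:w2},
\begin{equation}\label{eq:nec1}
M_{1,2}+M_{2,1}=o(D^2).
\end{equation}
Also $\max_vw_v=o(D)$, so for large $n$ we have $p_v:=\bP(v\in S)\ge w_v/(4D)$ for every $v$.

To use the second property, choose $0<\eta=\eta_n\to0$ with $\bP(S\text{ is not thin})\le\eta$. Let $x^\pm\ge0$ be the largest integer such that $\bP(A^\pm(S)\ge x^\pm)>\sqrt\eta$. Increasing events in a product space are positively correlated (Harris's inequality~\cite{H}). So $A^-(S)\ge x^-$ and $A^+(S)\ge x^+$ hold together with probability greater than $\eta$. Some thin set therefore satisfies both, and $x^-x^+\le\delta D$. Define
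\[
B=\{v:w_v>0,\text{ and }d_v^--1>x^-\text{ or }d_v^+-1>x^+\}.
\]
By maximality, $\bP(A^\pm(S)>x^\pm)\le\sqrt\eta$. Hence $\bP(S\cap B\ne\emptyset)\le2\sqrt\eta$, which gives $\sum_{v\in B}p_v\to0$ and $w(B)=o(D)$.

The variable $A^\pm(S\setminus B)$ is a sum of independent terms in $[0,x^\pm]$. If its mean is $a^\pm$, its variance is at most $x^\pm a^\pm$. Were $a^\pm>4x^\pm$, Chebyshev's inequality would give $\bP(A^\pm(S\setminus B)\le x^\pm)\le4/9$, whereas this probability tends to $1$. So for large $n$,
\[
\frac{mR_B^\pm}{4D}\le a^\pm\le4x^\pm,\qquad\text{and thus}\qquad m^2R_B^-R_B^+\le256\,\delta D^3 .
\]
Together with \eqref{eq:nec1} and $D\to\infty$, this gives $(mR_B^-+D)(mR_B^++D)=o(D^3)$, which is (a).
\end{proof}

Lemmas~\ref{lem:suff} and~\ref{lem:nec} complete the proof of Theorem~\ref{thm:sub}.

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}
We keep the notation of Section~\ref{sec:count}. After setting up an exploration process, we use it twice: to find the probability that given subgraphs are components, and to rule out components much larger than $L$.

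\subsection{The exploration process}
Let $S\subseteq[n]\setminus B$ satisfy $w(S)=o(m/L)$. Condition on the presence of some edges inside $S$, possibly none, and suppose that $O(L^-)$ in-stubs at $S$ remain unmatched. Give all unmatched in-stubs independent \emph{labels}, uniform on $[0,L^-]$.

Declare some unmatched out-stubs at $S$ to be active. While there is an active stub, match the first one, in some fixed order, to the unmatched in-stub of smallest label. It then ceases to be active. Whenever a vertex outside $S$ is reached for the first time, activate all its out-stubs. The labels put the in-stubs in uniformly random order, so this exposes the matching with the correct distribution.

For $v\notin S$ let $N_v(t)$ count the labels at $v$ which are at most $t$, and let $N_S(t)$ count those at $S$. If $y$ stubs at $S$ have been activated, then once the labels up to $t$ have been used there are $y+X(t)-N_S(t)$ active stubs, where
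\[
X(t)=\sum_{v\notin S}\big(d_v^+\one[N_v(t)>0]-N_v(t)\big).
\]
Note that $\bE N_S(t)=O(1)$ for fixed $t$.

\begin{lemma}\label{lem:walk}
The process $X(t)/L^+$ converges in distribution to $\beta(t)+\lambda t-t^2/2$, uniformly on compact intervals.
\end{lemma}
\begin{proof}
Put $u=t/L^-$, so that the $N_v(t)$ are independent $\mathrm{Bin}(d_v^-,u)$ variables. Let $e_v=d_v^+\one[v\notin B]$. Then $X=X_1-X_2+X_3$, where
\[
X_1=\sum_{v\notin S}(e_v-1)N_v,\qquad X_2=\sum_{v\notin S}e_v(N_v-1)_+,\qquad X_3=\sum_{v\in B}d_v^+\one[N_v>0].
\]
The process $X_3$ is non-decreasing with mean at most $uw(B)=o(L^+)$, so it is negligible. Deleting $S$ from the sums $M^B_{2,1}$ and $M^B_{1,2}$ removes at most $w(S)\Delta^-$ and $w(S)\Delta^+$ respectively, so it changes each by a factor $1+o(1)$.

Since $u\Delta^-\to0$, we have $\bE(N_v(t)-1)_+=(1+o(1))(d_v^-)_2u^2/2$ uniformly for $v\notin B$. Also $\bE(N_v(t)-1)_+^2\le(d_v^-)_2u^2$. By \eqref{eq:scales}, $X_2(t)$ has mean $(t^2/2+o(1))L^+$ and variance at most $\Delta^+t^2L^+$. Thus $X_2(t)/L^+\to t^2/2$ in probability. By monotonicity, the convergence is uniform on compact intervals.

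For an in-stub $s$ at $v\notin S$, let $U_s$ be its label and put $g_s=e_v-1$. Then $\max|g_s|=o(L^+)$ and, as $d^-(S)\le w(S)$,
\begin{align*}
\sum_sg_s&=mQ-w(B)-w(S)+d^-(S)=(\lambda+o(1))L^-L^+,\\
\sum_sg_s^2&=\sum_{v\notin S}d_v^-(e_v)_2-\sum_sg_s=(1+o(1))L^-(L^+)^2 .
\end{align*}
The process
\[
\widehat X(t)=\frac1{L^+}\sum_sg_s\,\frac{\one[U_s\le t]-u}{1-u}
\]
is a martingale started at $0$, whose jumps on any compact interval are uniformly $o(1)$. Its quadratic variation is $1+o(1)$ times $(L^+)^{-2}\sum_sg_s^2\one[U_s\le t]$, which has mean $t+o(1)$ and variance $o(1)$. Martingales with uniformly vanishing jumps, whose quadratic variations tend to $t$ in probability, converge to standard Brownian motion~\cite[Theorem 7.1.4]{EK}. Since $X_1(t)/L^+=(1-u)\widehat X(t)+(\lambda+o(1))t$, the lemma follows.
\end{proof}

For fixed $y>0$, almost surely $\tau(y)$ is finite and the limit process goes below $-y$ immediately after $\tau(y)$. The process $X-N_S$ has downward jumps of size $1$ only. Consequently, if $y_n/L^+\to y$, then
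\begin{equation}\label{eq:hit}
\inf\{t:y_n+X(t)-N_S(t)=0\}\to\tau(y)\quad\text{in distribution}.
\end{equation}
This holds jointly for finitely many values of $y$, and jointly with Lemma~\ref{lem:walk}.

\subsection{From subgraphs to components}
\begin{lemma}\label{lem:Psi}
Let $H_1,\dots,H_k$ be vertex-disjoint strongly connected subgraphs avoiding $B$, of total weight $o(m/L)$. Suppose that $H_i$ has $(x_i+o(1))L^-$ spare in-stubs and $(x_i+o(1))L^+$ spare out-stubs, where $x_i>0$. Conditional on their presence, they are all components with probability $\Psi_\lambda(x_1,\dots,x_k)+o(1)$.
\end{lemma}
\begin{proof}
Every digraph $\Gamma$ on $[k]$, with loops allowed, satisfies
\begin{equation}\label{eq:acyclic}
\one[\Gamma\text{ is acyclic}]=\sum_{(I_1,\dots,I_j)}(-1)^{k-j}\,\one[\text{there is no arc from $I_a$ to $I_b$ for any }a\le b],
\end{equation}
with the sum as in \eqref{eq:Psi}. Indeed, $I_1$ must be a non-empty set of sinks. By induction on $k$, the right side is the sum of $(-1)^{|I|-1}\one[\Gamma-I\text{ is acyclic}]$ over all such sets $I$. Deleting sinks does not affect acyclicity, and an acyclic digraph has a sink, so \eqref{eq:acyclic} follows.

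Let $\Gamma$ be the link digraph and $S$ the union of the vertex sets of the $H_i$. Fix $(I_1,\dots,I_j)$ and explore in $j$ stages. In stage $b$, activate the spare out-stubs of the $H_i$ with $i\in I_b$, and continue until no stub is active. Let $\sigma_b$ be the last label used in that stage. Let $E_b$ be the smallest label of a spare in-stub of the $H_i$ with $i\in I_b$.

The spare in-stubs matched in the first $b$ stages are precisely the ends of the links starting from $I_1\cup\dots\cup I_b$. So the event in \eqref{eq:acyclic} for this partition is that $E_b>\sigma_b$ for all $b$. The $E_b$ are independent of one another and of $X$, and $E_b$ converges to an exponential variable of rate $x(I_b)$. By \eqref{eq:hit}, the $\sigma_b$ converge jointly to the times $\tau(x(I_1\cup\dots\cup I_b))$. These are functions of the limit of $X$, and hence are independent of the exponential variables. The probability of the event therefore tends to the corresponding expectation in \eqref{eq:Psi}.
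\end{proof}

\subsection{Large components}
\begin{lemma}\label{lem:tight}
For each $\eta>0$ there are a constant $C$ and an event $\cE$ with $\bP(\cE)\ge1-\eta-o(1)$ such that, for large $n$ and all $v\in[n]$,
\[
\bP(\cE\text{ holds and $v$ lies on a cycle})\le Cw_vL/m .
\]
\end{lemma}
\begin{proof}
Choose $y$ and then $t_0$ so large that $\bP(|\lambda|+2<\tau(y)<t_0)>1-\eta$. Lemma~\ref{lem:count}, applied to a cycle of length $\lceil2yL\rceil$, provides a set outside $B$ with weight $o(m/L)$, with $O(L^-)$ in-stubs and with at least $yL^+$ out-stubs. Let $S$ be a minimal subset with $d^+(S)\ge yL^+$, so that $d^+(S)=(y+o(1))L^+$. Explore from all out-stubs of $S$, without conditioning on any edges. Let $\sigma$ be the last label used and $U\supseteq S$ the set of vertices reached. No edge leaves $U$, and $\sigma\to\tau(y)$ by \eqref{eq:hit}.

\emph{Vertices outside $U$.} Let $N(t)$ count all labels up to $t$, and let $J(t)=\sum_{v\notin S\cup B}w_v\one[N_v(t)>0]$. Then $\bE N(t)=tm/L^-=O(m/L)$, and
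\[
\bE J(t)=(1+o(1))\frac t{L^-}(M^B_{2,1}+M^B_{1,1})=\frac{tm}L+\frac{tm}{L^-}+o(m/L).
\]
Both variances are $o(m^2/L^2)$, using \eqref{eq:weights} for $J$. Both processes are monotone, so $(L/m)(J(t)-N(t))\to t$ in probability, uniformly on $[0,t_0]$.

Given the exploration, the unmatched stubs form a configuration model with $m'=m-N(\sigma)$ edges and total weight $W'\le W-J(\sigma)$. The vertices outside $U$ keep their degrees, and $m'-W'\ge J(\sigma)-N(\sigma)-mQ$. Put $T=\lceil2t_0m/L^-\rceil$ and
\[
\cE=\{m'-W'\ge m/L\ \text{ and }\ N(\sigma)\le T\}.
\]
Since $m/L^-\to\infty$, whp $N(t_0)\le T$. The choice of $y$ and $t_0$ now gives $\bP(\cE)\ge1-\eta-o(1)$. A cycle through a vertex $v\notin U$ avoids $U$. On $\cE$, Lemma~\ref{lem:cycles} bounds the conditional probability of such a cycle by $w_vL/m$.

\emph{Vertices in $U$.} If $\cE$ holds and $v\in U$, then at most $T$ edges are reachable from $v$. It suffices to bound the unconditional probability $P_v$ that $v$ has this last property and lies on a cycle. Explore afresh from the out-stubs of $v$, one edge per step. Let $Z_i$ be the number of active stubs after $i$ steps, and let $\theta=\min\{T,\inf\{i:Z_i=0\}\}$. On the event in question, one of the first $\theta$ steps matches an in-stub of $v$. Therefore
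\begin{equation}\label{eq:Pv}
P_v\le\frac{d_v^-\,\bE\theta}{m-T}.
\end{equation}
Let $a=2(|\lambda|+2t_0/\zeta+2)$ and $s=a/L^+$. We have $s\Delta^+\to0$ and $T/m\le(2t_0/\zeta+o(1))/L$. So for large $n$,
\begin{align*}
\sum_{x\in[n]}d_x^-\big(1-(1-s)^{d_x^+}\big)&\le sW-(1-o(1))\frac{s^2}2M^B_{1,2}\\
&=sm\Big(1+\frac{\lambda-a/2+o(1)}L\Big)\le s(m-T)\Big(1-\frac1L\Big).
\end{align*}
Each step uses one active stub, and reaches a given new vertex $x$ with probability at most $d_x^-/(m-T)$. Hence for $i<\theta$, the conditional expectation of $(1-s)^{Z_{i+1}-Z_i}$ is at least
\[
\frac{1-s(1-1/L)}{1-s}\ge1+\frac sL .
\]
Thus $(1-s)^{Z_i}(1+s/L)^{-i}$, stopped at $\theta$, is a submartingale. Optional stopping gives
\[
\bE(1+s/L)^{-\theta}\ge(1-s)^{d_v^+}\ge1-sd_v^+ .
\]
By Bernoulli's inequality, $1-(1+s/L)^{-\theta}\ge(\theta s/L)/(1+Ts/L)$. Moreover $Ts/L\to2t_0a$ by \eqref{eq:scales}. It follows that $\bE\theta=O(Ld_v^+)$ uniformly in $v$, and \eqref{eq:Pv} gives $P_v=O(w_vL/m)$.
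\end{proof}

\subsection{Completing the proof}
Sum the bound of Lemma~\ref{lem:tight} over $v\in B$. As $\eta$ is arbitrary, whp no component meets $B$. Summing over all $v$ and applying Markov's inequality shows that the number of vertices in components, divided by $L$, is tight.

By the ear decomposition, a component of excess at least $r$ contains a strongly connected subgraph of excess exactly $r$. For fixed $K$ we have $K^{3r}/c_r\to0$ as $r\to\infty$. So Lemma~\ref{lem:excess} shows that the largest excess is also tight, and then that whp every complex component is cubic.

Let $\Xi_n$ consist of the shapes of the cycle components and cubic components which avoid $B$. Restrict it to the compact set of shapes with $\delta\le|z|\le K$ and excess at most $r_0$. Consider $k$ patterns as in Lemma~\ref{lem:count}, with shapes in this set. The $k$th factorial moment measure of $\Xi_n$ has an atom at the corresponding tuple of shapes. Its mass is the expected number of members of $\cF$ which consist of components, divided by $h_i$ for each cycle and by $c_{r_i}$ for each cubic pattern. By Lemmas~\ref{lem:count} and~\ref{lem:Psi}, this is
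\[
\big(e^{\lambda(x_1+\dots+x_k)}\Psi_\lambda(x_1,\dots,x_k)+o(1)\big)\prod_{i:\,r_i=0}\frac1{x_iL}\ \prod_{i:\,r_i\ge1}\frac1{c_{r_i}L^{3r_i}} .
\]
The atoms lie on a grid of mesh $1/L$. By \eqref{eq:upper}, and the bound $(M^B_{1,1})^h/(m)_h$ for rooted cycles, their masses are uniformly at most a constant times the volume of a grid cell. By dominated convergence, the factorial moment measures converge weakly to those given by \eqref{eq:corr}. We have $0\le\Psi_\lambda\le1$, since it is a limit of probabilities. The limiting masses therefore grow at most exponentially in $k$, and Lemma~\ref{lem:moments} applies.

By uniqueness, the limits for different $(\delta,K,r_0)$ are consistent. They define $\Xi_\lambda$ and determine its law. The tightness of the largest size and the largest excess passes to the limit. Hence $\Xi_\lambda$ almost surely has finitely many points with $|z|\ge\delta$, and we may let $K,r_0\to\infty$. This proves (a).

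It remains to control the small components. By Lemma~\ref{lem:excess} with $r=1$, there is a complex component with at most $\delta L$ vertices with probability at most $e^{|\lambda|\delta}\delta^3/4+o(1)$. The expected number of vertices on cycles which avoid $B$ and have length at most $\delta L$ is at most
\[
\sum_{h\le\delta L}\frac{(M^B_{1,1})^h}{(m)_h}\le(1+o(1))e^{|\lambda|\delta}\delta L .
\]
For the limit, use \eqref{eq:corr} with $k=1$ and $|\cK_r|\le(3r)!$. As $\delta\to0$, the points of $\Xi_\lambda$ with $|z|<\delta$ have expected total length $O(\delta)$, and the expected number of cubic shapes among them is $O(\delta^3)$.

The numbers of vertices and edges of a component differ by its excess, which is tight. Letting $\delta\to0$ in (a) therefore proves (b). It also shows that the probability of a complex component tends to the probability that $\Xi_\lambda$ contains a cubic shape. This is positive because $\Psi_\lambda(x)=\bE e^{-x\tau(x)}>0$ and $\cK_1\ne\emptyset$, which proves (c).\qed

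\section{Concluding Remarks}\label{sec:end}
Theorem~\ref{thm:sub} applies to every barely subcritical degree sequence, whereas Theorem~\ref{thm:crit} concerns the Brownian case. If vertices with $d_v^\pm$ of order $LR_B^\pm$ carry weight of order $m/L$, we expect the exploration to have jumps in the limit and non-cubic kernels to appear. The identity \eqref{eq:acyclic} remains available there, and it would be interesting to classify the resulting limits.

We have not treated the barely supercritical regime, for which a largest component of order $mQ^2/(R^-R^+)$ is announced in~\cite{C}. Another question is whether $\Psi_\lambda$ has a simple expression in Airy functions, which would connect \eqref{eq:corr} directly with the formulae of~\cite{DPRRW}.

\end{document}
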